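\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{f}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ent}{h_{\mathrm{top}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\bary}{\operatorname{bar}}
\newcommand{\Det}{\mathrm{Det}}

\begin{document}

\title[Entropy and $l_1$-partitions of orbits]
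{Entropy, $l_1$-partitions of orbits and affine compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a countable amenable group act by linear isometries on a real Banach space.
We show that if an orbit has a subfamily of positive density which is equivalent to the
unit vector basis of $l_1$, then the whole orbit is a finite union of such subfamilies.
Thus positive entropy, which by theorems of Glasner--Weiss and Kerr--Li yields one $l_1$-set of
positive density, in fact yields a partition of the group into finitely many syndetic $l_1$-sets.
This is an $l_1$ counterpart, for orbits, of Feichtinger's form of the Kadison--Singer problem.
A version of the statement characterizes amenability.
As an application we find a gap among operator compactifications. If the group has no nontrivial
finite normal subgroup, then an introverted subspace of $l_\infty(G)$ either consists of functions of
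zero entropy or generates $l_\infty(G)$ as an abstract algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper is concerned with the way in which the complexity of a dynamical system is
reflected in its representations on Banach spaces.

Let a group $G$ act on the right on a Banach space $V$ by linear isometries. A subset $S\subset G$ is an
\emph{$l_1$-set} for $v\in V$ if the family $(vg)_{g\in S}$ is equivalent to the unit vector
basis of $l_1(S)$. Two basic dividing lines of topological dynamics can be drawn in these terms.
A flow $X$ is tame when no $v\in C(X)$ has an infinite $l_1$-set. This side of the theory is
developed by Glasner and Megrelishvili in \cite{GM}. At the other end, for amenable $G$, the flow has positive
entropy exactly when some $v\in C(X)$ has an $l_1$-set of positive density.
The link between entropy and $l_1$ was discovered by Glasner and Weiss \cite{GW95}. The
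characterization, together with its version for isometries of arbitrary Banach spaces, is due to Kerr
and Li \cite{KL05,KL07,KL16}; see \cite{LL} for recent developments.
These results rest on selection theorems of the Sauer--Shelah and Elton--Pajor type.
They produce one large $l_1$-set, with no control of its gaps or of the rest of the orbit.

Our main result (Theorem \ref{t:banach}) is that the entire orbit has this structure.
\emph{If $G$ is amenable and $v$ has an $l_1$-set of positive upper density, then $G$ can be
partitioned into finitely many syndetic $l_1$-sets for $v$.}
Nothing is assumed about $V$. For torsion-free $G$ the union of any two cells can be made an $l_1$-set as well.
We deduce this from a partition theorem for convex invariant subsets of $[-1,1]^G$ (Theorem \ref{t:main}).

In Hilbert space, the passage from one Riesz subsequence of proportional size to a finite partition into
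Riesz sequences is the passage from the restricted invertibility theorem of Bourgain and Tzafriri to the Feichtinger conjecture,
which was settled by Marcus, Spielman and Srivastava \cite{MSS}. Theorem \ref{t:banach} takes the same step
for $l_1$-subsequences of orbits. The step cannot be taken in general: it fails for some orbit
of every non-amenable group (Theorem \ref{t:amen}).

In Section \ref{s:banach} we also obtain a version for power bounded operators, and we characterize positive entropy
of $X$ by syndetic independence in the space $P(X)$ of probability measures.
We further show that, for every compact set $\Sigma$ of positive measure in the circle, $\Z$ is a
finite union of interpolation sets for the bounded sequences with spectrum in $\Sigma$
(Theorem \ref{t:spectrum}).

Section \ref{s:comp} deals with a main theme of \cite{GM}: which semigroup compactifications of $G$
arise from linear representations? It is shown there that these \emph{operator compactifications}
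correspond to the algebras generated by introverted subspaces, and that the distal compactification of $\Z$ is not among them.
Let $G$ be amenable with no nontrivial finite normal subgroup. We prove that \emph{$\beta G$ is the only operator
compactification of positive entropy}. More precisely, if an introverted subspace contains a single function of
positive entropy, then every bounded function on $G$ is a polynomial, of bounded degree, in its members
(Theorem \ref{t:intro}). Pym \cite{Pym} asked when the enveloping semigroups of $X$ and $P(X)$ coincide.
This property, called injectivity, was studied in \cite{Ko,Gl} and refined to $E$-compatibility in \cite{GM}.
Corollary \ref{c:inj} characterizes both properties for flows of positive entropy. We do not treat flows of zero entropy.

The proof has three parts. In Section \ref{s:gauss} we use entropy and amenability to construct
an equivariant function of Gaussian white noise which is correlated with the noise.
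In Section \ref{s:split} we prove a finite dimensional colouring theorem for distributions which are almost invariant under
coordinate shifts. Section \ref{s:main} connects the two by means of the paving theorem of \cite{MSS}.
Several ideas are borrowed. The balancing lemma (Fact \ref{f:KL}), the splitting of a distribution by minima and maxima,
and the use of bounded noise with finite Fisher information come from the solution of the Koml\'os
conjecture by Guo, Fang and Lu \cite{GFL} and its simplification by Karingula and Lovett \cite{KaL}.
Subtracting segments of random length from a convex body is the central device of Reis and Rothvoss \cite{RR}.
Isolating the first Gaussian chaos by the Mehler kernel follows Pisier's work on Sidon systems \cite{Pi17}.

\section{Preliminaries}

Throughout, $G$ is a countably infinite discrete group with identity $e$.
Scalars are real, except in Theorem \ref{t:spectrum}. We write $c_{00}(S)$ for the finitely
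supported functions on a set $S$, and $\sigma_X(a)=\sup_{x\in X}\lan a,x\ran$ for the support function of a set $X$.
A set $S\subset G$ is \emph{syndetic} if $DS=G$ for some finite $D$.

\subsection{Flows and ultrafilters}

A \emph{flow} is a compact Hausdorff space on which $G$ acts by homeomorphisms. It is \emph{affine} if it is a convex
subset of a locally convex space and $G$ acts by affine maps. An ultrafilter $p\in\beta G$ acts on a flow $X$ by
$px=\lim_{g\to p}gx$. This defines a continuous map of $\beta G$ onto the enveloping semigroup $E(X)\subset X^X$.
We write $E(X)=\beta G$ when this map is injective. The group acts on $\beta G$ by $sp=\{sB:B\in p\}$.

\begin{lem}\label{l:ultra} \
\begin{enumerate}
\item If $D\subset G\setminus\{e\}$ is finite, then every $p\in\beta G$ has a member $B$ with $DB\cap B=\emptyset$.
In particular $G$ acts freely on $\beta G$.
\item Let $\mathcal S$ be a family of subsets of $G$ which is closed under taking subsets. If every $p\in\beta G$ meets $\mathcal S$,
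then $G$ has a finite partition into members of $\mathcal S$. If $p\cap q$ meets $\mathcal S$ for all $p,q\in\beta G$,
then $G$ has a finite partition in which the union of any two cells belongs to $\mathcal S$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The graph with edges $\{g,sg\}$, $s\in D$, has bounded degree. Hence it has a proper colouring with finitely many colours.

(2) In the second case the open sets $\overline S\times\overline S$, $S\in\mathcal S$, cover $\beta G\times\beta G$.
Take a finite subcover and the partition generated by the corresponding sets $S$. The first case is similar.
\end{proof}

\subsection{Convex subshifts and entropy}

Let $G$ act on $\R^G$ by $(hx)(g)=x(gh)$. A \emph{subshift} is a nonempty closed invariant subset of $[-1,1]^G$.
If $Y$ is a flow and $f\in C(Y)$, $\|f\|\le1$, then the functions $g\mapsto f(gy)$, $y\in Y$, form a subshift $Y^f$,
which is a factor of $Y$. It is convex when $Y$ and $f$ are affine.

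\begin{defin}
Let $Q$ be a convex subshift, $t\in\R$ and $c>0$. A set $S\subset G$ is \emph{$(t,c)$-shattered} by $Q$ if every
function $S\to[t-c,t+c]$ is the restriction of a member of $Q$.
\end{defin}

By the Hahn--Banach theorem this is equivalent to
\begin{equation}\label{e:shatter}
\sigma_Q(a)\ge t\sum_g a_g+c\|a\|_1\qquad\text{for all } a\in c_{00}(S).
\end{equation}
The family of $(t,c)$-shattered sets is closed in $\{0,1\}^G$. It is preserved by passing to subsets and by right translations.

When $G$ is amenable we fix a F\o lner sequence $(F_n)$, so that $|sF_n\triangle F_n|/|F_n|\to0$ for all $s\in G$.
For a subshift $X$ and a finite set $F$, let $\sep(X,F,\eps)$ be the largest size of a subset of $X|_F$ whose points are more than
$\eps$ apart in the supremum norm. The topological entropy of $X$ is
$$
\ent(X)=\sup_{\eps>0}\ \limsup_n\frac1{|F_n|}\log\sep(X,F_n,\eps).
$$
The class of flows of zero entropy is closed under subflows, factors and arbitrary products (see \cite{KL16}).
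Hence a flow $Y$ has zero entropy iff $\ent(Y^f)=0$ for all $f$ in some point-separating subset of the unit ball of $C(Y)$.

\subsection{Paving and balancing}

For $B\subset G$ let $\Pi_B$ be the coordinate projection of $l_2(G)$ onto $l_2(B)$.

\begin{f}\label{f:MSS} \emph{(Marcus--Spielman--Srivastava \cite{MSS})}
Let $A$ be a bounded self-adjoint operator on $l_2(G)$ with zero diagonal, and let $\eps>0$.
Then $G$ has a finite partition such that $\|\Pi_BA\Pi_B\|\le\eps$ for every cell $B$.
\end{f}

For a finitely supported function $f$ on $\R^d$ and $u\in\R^d$ put
$$
\Delta(f,u)=\sum_x|f(x+u)-f(x)|.
$$
This is subadditive in $u$. A \emph{distribution} is a finitely supported probability distribution $P$, and $\bary(P)$ is its barycenter.
For distributions we have $\Delta(P\otimes P',(u,u'))\le\Delta(P,u)+\Delta(P',u')$. We shall use the elementary inequality
\begin{equation}\label{e:sort}
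|a\vee b-a'\vee b'|+|a\wedge b-a'\wedge b'|\le|a-a'|+|b-b'|.
\end{equation}

\begin{f}\label{f:KL} \emph{(Karingula--Lovett \cite[Lemma 1.4]{KaL}, after \cite{GFL})}
Let $P$ be a distribution on $\R^d$ and suppose that $\Delta(P,6v_i)\le2/3$ for $i=1,\dots,n$. Then there are signs $\eps_i=\pm1$ with
$\bary(P)+\sum_i\eps_iv_i\in\co(\supp P)$.
\end{f}
\begin{proof}
We reproduce their short argument, an induction on $n$ for all $d$ at once. The case $n=0$ is clear. Put $v=3v_n$ and
$$
P'(x,0)=\tfrac12\big(P(x+v)\vee P(x-v)\big),\qquad P'(x,1)=\tfrac12\big(P(x+v)\wedge P(x-v)\big).
$$
This distribution on $\R^{d+1}$ has barycenter $(\bary(P),\lambda)$, where $\lambda=\frac12-\frac14\Delta(P,2v)\ge\frac13$.
By \eqref{e:sort}, $\Delta(P',(u,0))\le\Delta(P,u)$ for all $u$. By induction there is a point $z=\bary(P)+\sum_{i<n}\eps_iv_i$ such that
$(z,\lambda)$ is a convex combination of points of $\supp P'$. For the points $(x,0)$ in this combination one of $x\pm v$ lies in $\supp P$.
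For the points $(x,1)$, whose total weight is $\lambda$, both do. Hence $z+[a-\lambda,a+\lambda]v\subset\co(\supp P)$ for some $|a|\le\frac23$.
This interval contains $\frac13$ or $-\frac13$.
\end{proof}

\section{Entropy and Gaussian models}\label{s:gauss}

Let $\gamma$ be the standard Gaussian product measure on $\R^G$, and let $\om$ have law $\gamma$.
For a subshift $X$ and a finite set $F\subset G$ put
$$
w(X,F)=\Ex\max_{x\in X}\sum_{g\in F}\om(g)x(g).
$$
The next lemma is a variant of known arguments; compare \cite{GW95,KL05}.

\begin{lem}\label{l:width}
Let $G$ be amenable. A subshift $X$ has positive entropy iff $\limsup_nw(X,F_n)/|F_n|>0$.
In particular $\ent(X)=0$ iff $\ent(\overline{\co}\,X)=0$.
\end{lem}
\begin{proof}
Write $F=F_n$ and $L=|F|$. A maximal $\eps$-separated set is an $\eps$-net, so
$$
w(X,F)\le\eps L+\sqrt{2L\log\sep(X,F,\eps)}.
$$
This proves the ``if'' part.

Conversely, suppose that for some $\eps,b>0$ and infinitely many $n$ there is a set $E\subset X|_F$ of at least $e^{bL}$ points
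which are more than $\eps$ apart in the supremum norm. Let $0<\kappa<\frac12$, and partition $[-1,1]$ into $\lceil2/\eps\rceil$ intervals of length at most $\eps$.
Fix $x\in E$. If $y\in E$ and $\|x-y\|_2\le\frac\eps2\sqrt{\kappa L}$, then $J=\{g:|x(g)-y(g)|>\eps/2\}$ has at most $\kappa L$ elements.
Moreover $y$ is determined by $J$ and by the intervals containing $y(g)$, $g\in J$. So the number of such $y$ is at most
$$
\lceil2/\eps\rceil^{\kappa L}\sum_{k\le\kappa L}\binom Lk\le e^{bL/2},
$$
provided $\kappa$ is small in terms of $\eps$ and $b$. Therefore $E$ contains at least $e^{bL/2}$ points whose Euclidean distances exceed $\frac\eps2\sqrt{\kappa L}$.
Sudakov's inequality \cite{Pi89} says that $\Ex\max_i\lan\om,x_i\ran\ge c_0r\sqrt{\log k}$ for $k$ points $x_i$ at mutual distances at least $r$, where $c_0>0$ is absolute.
It bounds $w(X,F)/L$ from below independently of $n$.

The last assertion holds because $w(X,F)=w(\overline{\co}\,X,F)$.
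\end{proof}

\begin{defin}\label{d:model}
A \emph{Gaussian model} of a convex subshift $Q$ is a Borel function $\varphi:\R^G\to[-1,1]$ such that, with $\varphi_g(\om)=\varphi(g\om)$,
\begin{enumerate}
\item $(\varphi_g(\om))_{g\in G}\in Q$ almost surely;
\item $\Ex[\om(e)\varphi(\om)]\ne0$.
\end{enumerate}
\end{defin}

\begin{prop}\label{p:model}
If $G$ is amenable, then every convex subshift $Q$ of positive entropy has a Gaussian model.
\end{prop}
\begin{proof}
Pass to a subsequence along which $w(Q,F_n)>\delta|F_n|$, where $\delta>0$. Maximizing over a suitable finite subset of $Q$ gives a Borel map $\Psi_n:\R^G\to Q$ with
$\Ex\sum_{h\in F_n}\om(h)\Psi_n(\om)(h)\ge\delta|F_n|$. Put
$$
\Phi_n(\om)=\frac1{|F_n|}\sum_{h\in F_n}h\Psi_n(h^{-1}\om)\in Q.
$$
The invariance of $\gamma$ gives $\Ex[\om(e)\Phi_n(\om)(e)]\ge\delta$. Also
$$
|\Phi_n(\om)(g)-\Phi_n(g\om)(e)|\le\|g\Phi_n(\om)-\Phi_n(g\om)\|_\infty\le|gF_n\triangle F_n|/|F_n|.
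$$
Along a further subsequence $\Phi_n(\cdot)(e)$ converges weakly in $L_2(\gamma)$ to some $\varphi$ with $|\varphi|\le1$.
Then $\Ex[\om(e)\varphi]\ge\delta$, and $\Phi_n(\cdot)(g)\to\varphi_g$ weakly for every $g$.
The inequalities $\lan a,\Phi_n(\om)\ran\le\sigma_Q(a)$, for the countably many rational $a\in c_{00}(G)$, pass to the weak limit.
They define $Q$, so condition (1) holds.
\end{proof}

\section{Almost invariant distributions}\label{s:split}

In this section $C$ is a finite set, $(e_n)_{n\in C}$ is the standard basis of $\R^C$, and $P$ is a distribution on $\Z^C$ with
\begin{equation}\label{e:almost}
\Delta(P,e_n)\le10^{-6}\qquad(n\in C).
\end{equation}
Fact \ref{f:KL} finds one signed sum in $\co(\supp P)$, while shattering requires all of them.
We therefore add coordinates which record the side lengths of a box, and we balance those coordinates instead.
A negative side length represents room for error.

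\begin{lem}\label{l:lift}
There is a distribution $\widetilde P$ on $\Z^C\times\Z^C$ such that
\begin{enumerate}
\item $\Delta(\widetilde P,(0,e_n))\le3\cdot10^{-3}$ for all $n\in C$;
\item $\bary(\widetilde P)=(\bary(P),\bar y)$, where $\bar y_n\ge-1$ for all $n\in C$;
\item $\lan a,x\ran+\sum_ny_n|a_n|\le\sigma_{\supp P}(a)$ for all $(x,y)\in\supp\widetilde P$ and all $a\in\R^C$.
\end{enumerate}
\end{lem}
\begin{proof}
We add the coordinates $y_n$ one at a time. Let $M=1000$, and let $\rho$ be the uniform distribution on $\{-M,\dots,M\}$.
Suppose that $f$ is a distribution on $\Z^C\times\Z^J$, where $J\subset C$, and let $n\in C\setminus J$. Write $v=(e_n,0)$ and define
$$
f_k(z)=\begin{cases}f(z+kv)\wedge f(z-kv),&k\ge0,\\ f(z+kv)\vee f(z-kv),&k\le0,\end{cases}
\qquad f^+(z,k)=\rho(k)f_k(z).
$$
The new coordinate $k$ will be $y_n$. We record four properties.

(a) \emph{The old coordinates.} Since $f_k+f_{-k}=f(\cdot+kv)+f(\cdot-kv)$ and $\rho$ is even, $f^+$ is a distribution, and its barycenter in the old coordinates is $\bary(f)$.
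Pairing $k$ with $-k$ and using \eqref{e:sort}, we get $\Delta(f^+,(u,0))\le\Delta(f,u)$ for every $u$.

(b) \emph{The new direction.} The functions $f_k$ and $f_{k+1}$ are both minima or both maxima, so $\|f_{k+1}-f_k\|_1\le2\Delta(f,v)$. Also $\|f_k\|_1\le2$. Hence
$$
\Delta(f^+,(0,1))\le2\Delta(\rho,1)+2\Delta(f,v)\le2/M+2\Delta(f,v).
$$

(c) \emph{The new mean.} For $k>0$ we have $\|f_{-k}\|_1-\|f_k\|_1=\Delta(f,2kv)\le2k\Delta(f,v)$. Thus the mean of the new coordinate is at least
$$
-\sum_{k=1}^M2k^2\rho(k)\Delta(f,v)\ge-M^2\Delta(f,v).
$$

(d) \emph{The support.} Let $\ell$ be a linear functional and let $f_k(z)>0$. If $k\ge0$ then both points $z\pm kv$ are in $\supp f$, and if $k<0$ then at least one is.
In either case $\ell(z)+k|\ell(v)|\le\max_{\supp f}\ell$.

Start with $f=P$, perform this operation once for each $n\in C$, and let $\widetilde P$ be the result.
By (a), $\Delta(f,v)\le10^{-6}$ at every stage, and the bounds (b) and (c) persist at later stages. This gives (1) and (2).
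Assertion (3) follows by induction from (d), applied to $\ell(x,y)=\lan a,x\ran+\sum_{j\in J}y_j|a_j|$.
\end{proof}

\begin{prop}\label{p:colour}
For every partition $C=B\sqcup B'$ there are partitions $B=B_+\sqcup B_-$ and $B'=B'_+\sqcup B'_-$ such that
$$
\sigma_{\supp P}(a)\ge\lan a,\bary(P)\ran+4\|a\|_1
$$
whenever $a$ is supported on one of the four sets $B_\alpha\cup B'_{\alpha'}$, $\alpha,\alpha'\in\{+,-\}$.
\end{prop}
\begin{proof}
Take the product of four copies of $\widetilde P$, indexed by the pairs $j=(\alpha,\alpha')$. Define a sign $\chi_j(n)$ to be $\alpha$ for $n\in B$ and $\alpha'$ for $n\in B'$.
Let $v_n$ be the vector whose $j$-th component is $(0,5\chi_j(n)e_n)$. Then
$$
\Delta(\widetilde P^{\otimes4},6v_n)\le4\cdot30\cdot3\cdot10^{-3}<2/3.
$$
By Fact \ref{f:KL} there are signs $\eps_n$ such that, for each $j$,
$$
\Big(\bary(P),\ \bar y+5\sum_n\eps_n\chi_j(n)e_n\Big)\in\co(\supp\widetilde P).
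$$
The inequality of Lemma \ref{l:lift}.3 is linear in $(x,y)$, so it holds at these four points. Partition $B$ and $B'$ according to the sign $\eps_n$.
For $n\in B_\alpha\cup B'_{\alpha'}$ and $j=(\alpha,\alpha')$ we have $\bar y_n+5\eps_n\chi_j(n)=\bar y_n+5\ge4$. The result follows.
\end{proof}

\section{A partition theorem for convex subshifts}\label{s:main}

In this section $G$ need not be amenable. We fix a convex subshift $Q$ with a Gaussian model $\varphi$, and put $t=\Ex\varphi$.

\subsection{The Hilbert space of a Gaussian model}

We use the following standard facts (see \cite{Ja}). Let $L_2(\gamma)=\bigoplus_{d\ge0}\mathcal H_d$ be the Wiener chaos decomposition, and let $f^{(d)}$ be the component of $f$ in $\mathcal H_d$.
For $u\in c_{00}(G)$ the derivative $D_u=\sum_ku(k)\partial_k$ maps $\mathcal H_d$ into $\mathcal H_{d-1}$, and $\sum_k\|\partial_kf\|_2^2=d\|f\|_2^2$ for $f\in\mathcal H_d$.
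For a bounded Borel function $f$ and $0<\theta<1$, the function
$$
T_\theta f(\om)=\int f\big(\theta\om+\sqrt{1-\theta^2}\,\om'\big)\,d\gamma(\om')
$$
is smooth, with bounded derivatives, in any finite set of variables. It has the same mean as $f$, and $D_uT_\theta f=\sum_{d\ge1}\theta^dD_uf^{(d)}$ in $L_2(\gamma)$.

For $u\in c_{00}(G)$ define
$$
\|u\|_H^2=\|u\|_2^2+\sum_{g\in G}\sum_{d\ge1}4^{-d}\|D_u\varphi_g^{(d)}\|_2^2,\qquad
L_g(u)=D_u\varphi_g^{(1)}=\Ex[\lan u,\om\ran\varphi_g].
$$
Let $(uh)(k)=u(kh^{-1})$. Since $\varphi_{gh}(\om)=\varphi_g(h\om)$, we have
\begin{equation}\label{e:equiv}
(D_{uh}\varphi_{gh}^{(d)})(\om)=(D_u\varphi_g^{(d)})(h\om).
\end{equation}
In particular
$$
\sum_g\|\partial_k\varphi_g^{(d)}\|_2^2=\sum_g\|\partial_{kg^{-1}}\varphi^{(d)}\|_2^2=d\|\varphi^{(d)}\|_2^2 .
$$
So $\|\cdot\|_H$ is finite on the unit vectors, and hence is a Hilbertian norm on $c_{00}(G)$. Let $H$ be the completion.
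By \eqref{e:equiv} the maps $u\mapsto uh$ extend to isometries of $H$, and $L_{gh}(uh)=L_g(u)$. The terms with $d=1$ give
\begin{equation}\label{e:bessel}
\sum_gL_g(u)^2\le4\|u\|_H^2.
\end{equation}
Thus $L_g=\lan\cdot,\xi_g\ran_H$ for some vectors $\xi_g\in H$, and $\xi_{gh}=\xi_gh$. By Definition \ref{d:model}.2, $\xi_e\neq0$.

The normalized Gram matrix has the form
$$
\Gamma(g,g')=\lan\xi_g,\xi_{g'}\ran_H/\|\xi_e\|_H^2=\beta(gg'^{-1}).
$$
By \eqref{e:bessel} it is a bounded operator on $l_2(G)$, and so $\beta\in l_2(G)$. Therefore
$$
N_0=\{s\in G:\xi_es=\pm\xi_e\}=\{s\in G:|\beta(s)|=1\}
$$
is a finite subgroup of $G$, and $\kappa=\sup_{s\notin N_0}|\beta(s)|<1$.

We call $R\subset G$ a \emph{Riesz set} if there is $b>0$ with $\|\sum_ga_g\xi_g\|_H\ge b\|a\|_2$ for all $a\in c_{00}(R)$.

\begin{lem}\label{l:riesz}
Let $p,q\in\beta G$, and suppose that $p=q$ or $q\notin N_0p$. Then $p\cap q$ contains a Riesz set.
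\end{lem}
\begin{proof}
It suffices to find $R\in p\cap q$ with $\|\Pi_R(\Gamma-I)\Pi_R\|<1$. Choose $\eps>0$ with $\eps+\sqrt{\kappa^2+2\eps}<1$.
By Fact \ref{f:MSS} there are $B\in p$ and $B'\in q$ with
$$
\|\Pi_B(\Gamma-I)\Pi_B\|\le\eps,\qquad\|\Pi_{B'}(\Gamma-I)\Pi_{B'}\|\le\eps.
$$
These bounds persist when the sets are made smaller. If $p=q$ take $R=B$.

Now let $q\notin N_0p$. Choose a finite set $D$ with $\sum_{s\notin D}\beta(s)^2\le\eps$. Since $N_0$ is finite, we may shrink $B$ and $B'$ so that $B'\cap N_0B=\emptyset$.
By Lemma \ref{l:ultra}.1, applied to $DD^{-1}\setminus\{e\}$, we may also assume that each set $Dg'$ contains at most one point of $B$.
For $g'\in B'$, the diagonal entry of $A=\Gamma\Pi_B\Gamma$ at $g'$ is then
$$
\sum_{g\in B}\beta(gg'^{-1})^2\le\kappa^2+\eps.
$$
Apply Fact \ref{f:MSS} to the off-diagonal part of $A$. After shrinking $B'$ within $q$ once more we obtain
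$$
\|\Pi_B\Gamma\Pi_{B'}\|^2=\|\Pi_{B'}A\Pi_{B'}\|\le\kappa^2+2\eps.
$$
For $R=B\sqcup B'$ this gives $\|\Pi_R(\Gamma-I)\Pi_R\|\le\eps+\sqrt{\kappa^2+2\eps}<1$.
\end{proof}

\subsection{From Riesz sets to shattered sets}

\begin{prop}\label{p:key}
Let $R=B\sqcup B'$ be a Riesz set. Then there are $\tau>0$ and partitions $B=B_+\sqcup B_-$, $B'=B'_+\sqcup B'_-$ such that
each of the four sets $B_\alpha\cup B'_{\alpha'}$ is $(t,\tau)$-shattered by $Q$.
\end{prop}
\begin{proof}
Let $b$ be the constant of the Riesz set, and put
$$
\theta=\min\{1/2,\ 10^{-6}b/28\},\qquad\tau=\theta^2.
$$
Condition \eqref{e:shatter} involves only finite subsets. By the compactness of $\{+,-\}^R$ it is therefore enough to find the required partitions of $B\cap C$ and $B'\cap C$
for each finite $C\subset R$. Fix such a set $C$.

\medskip
\noindent\textbf{Step 1:} A random point near $Q$.

Let $\zeta_g$, $g\in C$, be independent of each other and of $\om$, with density $\tau^{-1}\cos^2(\frac{\pi z}{2\tau})$ on $[-\tau,\tau]$. Define a random vector $Y\in\R^C$ by
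$$
Y_g=T_\theta\varphi_g(\om)+\zeta_g.
$$
Since $Q$ is closed and convex, $(T_\theta\varphi_g(\om))_{g\in G}\in Q$ almost surely. So $Y$ is almost surely within $\tau$ of $Q|_C$ in the supremum norm. Also $\Ex Y_g=t$.

Put $s_g=\frac\pi\tau\tan(\frac{\pi\zeta_g}{2\tau})$. Direct integration gives
\begin{equation}\label{e:score}
\Ex s_g=0,\qquad\Ex s_g^2=\pi^2/\tau^2,\qquad\Ex\eta'(\zeta_g)=\Ex[s_g\eta(\zeta_g)]\quad(\eta\in C^1(\R)).
\end{equation}

\medskip
\noindent\textbf{Step 2:} The law of $Y$ is almost invariant.

Fix $n\in C$. By the Riesz bound, the map $H\to\R^C$, $u\mapsto(L_g(u))_{g\in C}$, is onto, and $e_n$ has a preimage of norm at most $1/b$.
The map is also onto when restricted to the dense subspace $c_{00}(G)$, so it has a linear right inverse with values there.
Approximating the preimage and correcting the error by this right inverse, we find $u\in c_{00}(G)$ with
$$
(L_g(u))_{g\in C}=e_n,\qquad\|u\|_H\le2/b.
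$$
Write $D_uT_\theta\varphi_g=\theta L_g(u)+r_g(\om)$, where $r_g=\sum_{d\ge2}\theta^dD_u\varphi_g^{(d)}$. These summands are orthogonal, and $\theta^{2d}\le(2\theta)^44^{-d}$ for $d\ge2$. Hence
\begin{equation}\label{e:rest}
\sum_{g\in C}\Ex r_g^2\le16\tau^2\|u\|_H^2.
\end{equation}
Let $\psi$ be a smooth compactly supported function on $\R^C$ with $|\psi|\le1$. Integrate by parts, first in $\om$ along $u$, and then in each $\zeta_g$ by \eqref{e:score}. This gives
\begin{align*}
\Ex[\lan u,\om\ran\psi(Y)]&=\theta\,\Ex\,\partial_n\psi(Y)+\sum_{g\in C}\Ex[r_g\,\partial_g\psi(Y)]\\
&=\theta\,\Ex\,\partial_n\psi(Y)+\Ex\Big[\psi(Y)\sum_{g\in C}r_gs_g\Big].
\end{align*}
The $s_g$ are centered, independent, and independent of $\om$. So by \eqref{e:score} and \eqref{e:rest} the $L_2$-norm of $\sum_gr_gs_g$ is at most $4\pi\|u\|_H$.
The $L_2$-norm of $\lan u,\om\ran$ is $\|u\|_2\le\|u\|_H$. Consequently
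$$
|\Ex\,\partial_n\psi(Y)|\le(1+4\pi)\|u\|_H/\theta\le\frac{28}{b\theta}.
$$
Apply this to the translates of $\psi$ and integrate. We obtain
$$
|\Ex\psi(Y+\tau e_n)-\Ex\psi(Y)|\le28\theta/b\le10^{-6}.
$$
Thus the difference of the laws of $Y+\tau e_n$ and $Y$ is a signed measure of norm at most $10^{-6}$.

\medskip
\noindent\textbf{Step 3:} The colouring.

Let $P$ be the law of $(\lfloor Y_g/\tau\rfloor)_{g\in C}$. It is finitely supported, and by Step 2 it satisfies \eqref{e:almost}. By Step 1, for every $a\in\R^C$,
$$
\tau\sigma_{\supp P}(a)\le\sigma_Q(a)+2\tau\|a\|_1,\qquad\tau\lan a,\bary(P)\ran\ge t\sum_ga_g-\tau\|a\|_1.
$$
Apply Proposition \ref{p:colour} to $C=(B\cap C)\sqcup(B'\cap C)$. For $a$ supported on one of the four resulting sets we get
$\sigma_Q(a)\ge t\sum_ga_g+\tau\|a\|_1$, which is \eqref{e:shatter}.
\end{proof}

\begin{thm}\label{t:main}
Let $Q$ be a convex subshift with a Gaussian model; for example, let $G$ be amenable and $\ent(Q)>0$.
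Then there are $t\in\R$ and a finite subgroup $N_0$ of $G$ with the following properties.
\begin{enumerate}
\item If $p,q\in\beta G$ satisfy $p=q$ or $q\notin N_0p$, then some member of $p\cap q$ is $(t,c)$-shattered by $Q$ for some $c>0$.
\item For some $c>0$, the group $G$ has a finite partition into syndetic sets which are $(t,c)$-shattered by $Q$.
\item If $G$ is torsion-free, then $c$ and the partition in (2) can be chosen so that the union of any two cells is $(t,c)$-shattered.
\end{enumerate}
\end{thm}
\begin{proof}
Let $t$ and $N_0$ be as above.

(1) Take a Riesz set $R\in p\cap q$ from Lemma \ref{l:riesz}. If $p\ne q$, write $R=B\sqcup B'$ with $B\in p$ and $B'\in q$, and apply Proposition \ref{p:key}.
Some $B_\alpha$ is in $p$ and some $B'_{\alpha'}$ is in $q$. Their union is the required set. If $p=q$, take $B=R$ and $B'=\emptyset$.

(2) By (1) and Lemma \ref{l:ultra}.2 there are $r$, $c>0$ and a map $\chi:G\to\{1,\dots,r\}$ all of whose fibers are $(t,c)$-shattered.
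The maps with this property form a closed invariant subset of $\{1,\dots,r\}^G$. So we may take $\chi$ in a minimal subflow.
If $\chi(g_0)=i$, then $g_0^{-1}\chi^{-1}(i)=\{h:(h\chi)(g_0)=i\}$ is the set of return times of $\chi$ to one of its neighborhoods. By minimality it is syndetic, and hence so is $\chi^{-1}(i)$.

(3) Now $N_0$ is trivial, so (1) applies to all pairs $p,q$. Argue as in (2), using the second part of Lemma \ref{l:ultra}.2 and unions of two fibers.
\end{proof}

\section{Banach representations of positive entropy}\label{s:banach}

\subsection{Orbits as finite unions of $l_1$-sequences}

Let $G$ act on the right on a Banach space $V$ by linear isometries, and let $v\in V$ with $\|v\|\le1$.
A set $S\subset G$ is an \emph{$l_1$-set for $v$ with constant $c>0$} if $\|\sum_ga_g\,vg\|\ge c\|a\|_1$ for all $a\in c_{00}(S)$.
The matrix coefficients $g\mapsto\psi(vg)$, with $\psi$ in the unit ball of $V^*$, form a convex subshift $Q_v$, and
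$$
\sigma_{Q_v}(a)=\Big\|\sum_ga_g\,vg\Big\|.
$$
So the $l_1$-sets with constant $c$ are exactly the sets $(0,c)$-shattered by $Q_v$. Applying \eqref{e:shatter} to $a$ and $-a$, we see that every $(t,c)$-shattered set is of this kind.

\begin{thm}\label{t:banach}
Let $G$ be amenable. The following are equivalent:
\begin{enumerate}
\item $\ent(Q_v)>0$.
\item There is an $l_1$-set $S$ for $v$ with $\limsup_n|S\cap F_n|/|F_n|>0$.
\item There is $c>0$ such that every finite $F\subset G$ contains an $l_1$-set for $v$ with constant $c$ and with at least $c|F|$ elements.
\item $G$ is a union of finitely many $l_1$-sets for $v$.
\item $G$ has a finite partition into syndetic $l_1$-sets for $v$.
\end{enumerate}
If $G$ is torsion-free, the partition in (5) can be chosen so that the union of any two cells is an $l_1$-set for $v$.
\end{thm}
\begin{proof}
(1) $\Rightarrow$ (5) and the last assertion follow from Theorem \ref{t:main}. The implication (5) $\Rightarrow$ (4) is trivial, and (4) gives (2) and (3) by the pigeonhole principle.
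If $S$ is an $l_1$-set with constant $c$, then $\sep(Q_v,F,c)\ge2^{|S\cap F|}$. So each of (2) and (3) implies (1).
\end{proof}

\begin{cor}\label{c:operator}
Let $T$ be a power bounded operator on a Banach space $V$, and let $v\in V$. If $(T^nv)_{n\in\N}$ has a subsequence of positive upper density which is equivalent to the
unit vector basis of $l_1$, then it is a union of finitely many subsequences equivalent to that basis.
\end{cor}
\begin{proof}
After renorming and scaling we may assume that $\|T\|\le1$ and $\|v\|\le1$. Then
$$
\|a\|_*=\lim_{k\to\infty}\Big\|\sum_na_nT^{n+k}v\Big\|
$$
is a translation invariant seminorm on $c_{00}(\Z)$. Let $v_*$ be the image of the unit vector at $0$ in the associated Banach space.
Suppose that the given subsequence is indexed by $S$ and has upper density $d$ and constant $c$.
For each $L$ there are infinitely many $k$ with $|S\cap[k,k+L)|\ge dL/2$. So there is $J\subset[0,L)$ with $|J|\ge dL/2$ such that $J+k\subset S$ for infinitely many $k$.
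Such a $J$ is an $l_1$-set for $v_*$ with constant $c$. Hence $\ent(Q_{v_*})>0$, and $\Z$ is a finite union of $l_1$-sets for $v_*$.
Finally, $\|\sum_na_nT^nv\|\ge\|a\|_*$ for $a\in c_{00}(\N)$.
\end{proof}

\begin{remark}
Bourgain and Lewko \cite{BL} proved that every finite part of a uniformly bounded subgaussian orthonormal system contains a Sidon subsystem of proportional size, with uniform constants,
although the system itself need not be Sidon. By (3) $\Rightarrow$ (4), with $V=L_\infty(\mu)$, such a system is a finite union of Sidon systems when it is real and stationary,
that is, of the form $(f\circ T^n)_{n\in\Z}$ for an invertible measure preserving $T$.
\end{remark}

Conditions (3) and (4) make sense for every group.

\begin{thm}\label{t:amen}
A group $G$ is amenable if and only if the implication \emph{(3) $\Rightarrow$ (4)} of Theorem \ref{t:banach} holds for all its isometric actions on Banach spaces.
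\end{thm}
\begin{proof}
Let $G$ be non-amenable. By Kesten's criterion there is a symmetric probability measure $\mu$ on $G$ for which the operator $(Af)(g)=\sum_s\mu(s)f(sg)$ has norm less than $1$ on $l_2(G)$.
Let $U=\sum_{n\ge0}A^n$, and let $M$ be its norm on $l_2(G)$. The operator $U$ also acts on all nonnegative functions: $U\mathbf1_S(g)$ is the expected number of visits to $S$ of the random walk started at $g$. The set
$$
Q=\{x\in[-1,1]^G:\ U|x|\le2M\ \text{everywhere}\}
$$
is a symmetric convex subshift. Let $V$ be the Banach space obtained from $(c_{00}(G),\sigma_Q)$, with $G$ acting by right translations, and let $v$ be the unit vector at $e$. Then $Q_v=Q$.

For finite $F$ we have $\sum_{g\in F}U\mathbf1_F(g)\le M|F|$. So $S=\{g\in F:U\mathbf1_F(g)\le2M\}$ has at least $|F|/2$ elements.
Stopping the walk at its first visit to $S$ shows that $U\mathbf1_S\le2M$ everywhere. Thus $S$ is $(0,1)$-shattered by $Q$, and (3) holds.

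On the other hand, if $S$ is an $l_1$-set with constant $c$, then some $x\in Q$ equals $c$ on $S$, and so $U\mathbf1_S\le2M/c$. Since $U\mathbf1_G=\infty$, condition (4) fails.
\end{proof}

\subsection{Syndetic independence}

A set $S\subset G$ is an \emph{independence set} for a pair $(U_0,U_1)$ of closed subsets of a flow if $\bigcap_{g\in S}g^{-1}U_{i(g)}\neq\emptyset$ for every $i:S\to\{0,1\}$.

\begin{cor}\label{c:indep}
Let $G$ be amenable. A flow $X$ has positive entropy if and only if there are disjoint closed sets $U_0,U_1\subset P(X)$ such that $G$ has a finite partition into syndetic independence sets for $(U_0,U_1)$.
\end{cor}
\begin{proof}
Regard $f\in C(X)$, $\|f\|\le1$, as an affine function on $P(X)$. Then $P(X)^f=\overline{\co}\,X^f$. If $\ent(X^f)>0$, apply Theorem \ref{t:main}.2 and take
$U_0=\{\nu:\nu(f)\le t-c\}$ and $U_1=\{\nu:\nu(f)\ge t+c\}$. Conversely, such a partition gives $P(X)$ positive entropy. Then $\ent(X)>0$ by Lemma \ref{l:width}.
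\end{proof}

This should be compared with the theorem of Huang, Li and Ye \cite{HLY} that no nontrivial minimal system is syndetic-independent.

\subsection{Bounded sequences with prescribed spectrum}

For a compact set $\Sigma\subset\R/\Z$ let $l_\infty^\Sigma$ be the weak$^*$ closed complex linear span in $l_\infty(\Z)$ of the characters $n\mapsto e^{2\pi inx}$, $x\in\Sigma$.
The Feichtinger conjecture for exponentials concerns interpolation by square summable sequences with spectrum in $\Sigma$. Here is its analogue for bounded sequences.

\begin{thm}\label{t:spectrum}
If $\Sigma$ has positive Lebesgue measure $|\Sigma|$, then $\Z$ has a finite partition into syndetic sets $S$ such that every bounded complex function on $S$ extends to a member of $l_\infty^\Sigma$.
\end{thm}
\begin{proof}
Some set $\Sigma\cap(y-\Sigma)$ has positive measure, and translating $\Sigma$ does not affect the assertion. So we may assume that $\Sigma=-\Sigma$.
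Then $l_\infty^\Sigma$ is closed under conjugation. Its real members of norm at most $1$ form a symmetric convex subshift $Q$.
By Theorem \ref{t:main} it suffices to show that $\ent(Q)>0$.

Given $L$, some coset of $\frac1L\Z/\Z$ meets $\Sigma$ in $d\ge|\Sigma|L$ points. The span $W$ of the corresponding characters has real dimension $2d$, and $|x(n+L)|=|x(n)|$ for $x\in W$.
Restriction to $[0,L)$ identifies $W$ with a subspace of $\R^{2L}$. Let $K=W\cap[-\frac12,\frac12]^{2L}$. The real and imaginary parts of members of $K$ belong to $Q$.
By Vaaler's theorem \cite{Va}, every central section of the unit cube has volume at least $1$. Urysohn's inequality \cite{Pi89} therefore gives $\Ex\,\sigma_K(\om)\ge c_1d$,
where $\om$ is standard Gaussian in $\R^{2L}$ and $c_1>0$ is absolute. Hence $2w(Q,[0,L))\ge c_1|\Sigma|L$, and Lemma \ref{l:width} applies.
\end{proof}

\section{Affine compactifications and introversion}\label{s:comp}

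In this section $G$ is amenable.

\subsection{Enveloping semigroups of affine flows}

\begin{lem}\label{l:core}
Let $N_0$ be a finite subgroup of $G$, and let $N$ be the intersection of its conjugates. If $p,q\in\beta G$ and $q\notin Np$, then $hq\notin N_0hp$ for some $h\in G$.
\end{lem}
\begin{proof}
Otherwise $q=sp$ for some $s\in N_0$, and $(hsh^{-1})hp\in N_0hp$ for every $h$. As the action on $\beta G$ is free, $hsh^{-1}\in N_0$ for every $h$. Thus $s\in N$, a contradiction.
\end{proof}

\begin{thm}\label{t:env}
An affine flow $Y$ has positive entropy if and only if, for some finite normal subgroup $N$, the canonical map $\beta G\to\beta(G/N)$ factors through $E(Y)$.
In particular, if $G$ has no nontrivial finite normal subgroup, then either $\ent(Y)=0$ or $E(Y)=\beta G$.
\end{thm}
\begin{proof}
Let $\ent(Y)>0$. Continuous affine functions separate points, so $\ent(Y^f)>0$ for some such $f$. Let $N_0$ be given by Theorem \ref{t:main} for $Y^f$, and let $N$ be as in Lemma \ref{l:core}.
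Suppose that $q\notin Np$. For some $h$ the distinct ultrafilters $hp$ and $hq$ have a common $(t,c)$-shattered member $S$. Write $S=B\sqcup B'$ with $B\in hp$ and $B'\in hq$.
There is $y\in Y$ with $f(gy)=t+c$ on $B$ and $f(gy)=t-c$ on $B'$. Then $f(hpy)\neq f(hqy)$, so $py\ne qy$.
Thus ultrafilters with the same image in $E(Y)$ lie in one $N$-orbit, and so they have the same image in $\beta(G/N)$.

Conversely, if $\ent(Y)=0$ then $E(Y)\subset Y^Y$ has zero entropy. But $\beta(G/N)$ has as a factor the point-transitive flow $\{0,1\}^{G/N}$, whose entropy is positive.
\end{proof}

\subsection{The largest proper operator compactification}

For $f\in l_\infty(G)$ let $X_f$ be the pointwise closure of the set of right translates of $f$, and let $Q_f=\overline{\co}\,X_f$.
A closed subspace $F\subset l_\infty(G)$ which contains the constants and is invariant under left translations is \emph{introverted} if $Q_f\subset F$ for all $f\in F$.
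This is equivalent to Day's definition; see \cite{BJM} and \cite[Section 3]{GM}. A closed subalgebra is \emph{intro-generated} if it is generated, as a closed algebra, by an introverted subspace.
An \emph{operator compactification} of $G$ is the weak$^*$ operator closure of the adjoint of an isometric action of $G$ on a Banach space.

\begin{f}\label{f:GM} \emph{\cite[Section 4]{GM}}
A right topological semigroup compactification of $G$ is equivalent to an operator compactification if and only if its algebra is intro-generated.
\end{f}

Let $\Det(G)$ be the set of \emph{deterministic} functions, that is, those $f\in l_\infty(G)$ with $\ent(X_f)=0$.

\begin{thm}\label{t:intro}
Suppose that $G$ has no nontrivial finite normal subgroup.
\begin{enumerate}
\item Let $F$ be an introverted subspace which is not contained in $\Det(G)$. Then there is $r\in\N$ such that every bounded function on $G$ is a sum of $r$ products, each of $r$ members of $F$.
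\item $\Det(G)$ is a proper introverted subalgebra of $l_\infty(G)$, and it contains every proper intro-generated subalgebra.
\item The compactification defined by $\Det(G)$ is the largest operator compactification of $G$ other than $\beta G$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Take $f\in F\setminus\Det(G)$ with $\|f\|\le1$. Then $Q_f\subset F$ is a convex subshift of positive entropy.
Let $\mathcal S$ be the family of sets $S$ with $F|_S=l_\infty(S)$. It contains every set shattered by $Q_f$, and it is closed under taking subsets and under left translations.
Let $p,q\in\beta G$. By Theorem \ref{t:main}.1 and Lemma \ref{l:core} there is $h$ such that $hp\cap hq$ meets $\mathcal S$. Hence $p\cap q$ meets $\mathcal S$.
By Lemma \ref{l:ultra}.2 there is a partition $G=C_1\sqcup\dots\sqcup C_r$ with $C_i\cup C_j\in\mathcal S$ for all $i,j$.

For $i\ne j$ choose $u_{ij}\in F$ equal to $1$ on $C_i$ and to $0$ on $C_j$. Then $\prod_{j\ne i}u_{ij}=\mathbf1_{C_i}$.
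Given $x\in l_\infty(G)$, choose $x_i\in F$ which agrees with $x$ on $C_i$. Then
$$
x=\sum_{i=1}^rx_i\prod_{j\ne i}u_{ij}.
$$

(2) The permanence properties of zero entropy show that $\Det(G)$ is a closed unital subalgebra, invariant under left and right translations.
It is proper, since it omits the transitive points of $\{0,1\}^G$. If $f\in\Det(G)$ and $x\in Q_f$, then $X_x\subset Q_f$ has zero entropy by Lemma \ref{l:width}.
So $\Det(G)$ is introverted. The last assertion follows from (1).

(3) Combine (2) with Fact \ref{f:GM}.
\end{proof}

The assumption on $G$ is needed. If $N$ is a nontrivial finite normal subgroup, then $l_\infty(G/N)$ is a proper introverted subalgebra which is not contained in $\Det(G)$.

\subsection{Injectivity and $E$-compatibility}

A \emph{faithful affine compactification} of a flow $X$ is an affine flow $Y\supset X$ with $Y=\overline{\co}\,X$. Following \cite{GM}, it is called \emph{$E$-compatible} if the restriction map $E(Y)\to E(X)$ is injective.
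The flow $X$ is \emph{injective} if $P(X)$ is $E$-compatible.

\begin{cor}\label{c:inj}
Suppose that $G$ has no nontrivial finite normal subgroup, and let $\ent(X)>0$. The following are equivalent:
\begin{enumerate}
\item $X$ is injective.
\item $X$ has an $E$-compatible faithful affine compactification.
\item $E(X)=\beta G$.
\end{enumerate}
None of these conditions holds if $X$ is minimal.
\end{cor}
\begin{proof}
(1) $\Rightarrow$ (2) is trivial.

(2) $\Rightarrow$ (3): The compactification $Y$ has positive entropy, so $E(Y)=\beta G$ by Theorem \ref{t:env}.

(3) $\Rightarrow$ (1): The map $\beta G\to E(X)$ factors through the surjection $\beta G\to E(P(X))$.

Finally, the enveloping semigroup of a minimal flow is never $\beta G$. This is proved in \cite{GW83} for $\Z$ and in \cite{GTWZ} for all infinite groups.
\end{proof}

In zero entropy both behaviours occur among minimal flows. Tame flows are injective, while distal non-equicontinuous ones have no $E$-compatible faithful affine compactification \cite{GM}.
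Our method needs positive entropy to produce a Gaussian model, so it leaves the following part of Pym's question open.

\begin{problem}
Describe the introverted subalgebras of $\Det(\Z)$.
\end{problem}

\end{document}
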